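\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=2cm,bottom=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\g}{\mathfrak g}
\newcommand{\ug}{\underline{\mathfrak g}}
\newcommand{\Lv}{\mathcal L}
\newcommand{\Hb}{\mathcal H^0_{b,\lambda}}
\newcommand{\Ci}{\mathcal C^\infty}
\newcommand{\Ok}{O(k^{-\infty})}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

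\title{The cylinder over a torsion free CR manifold:\\
short proofs for quantization and reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact torsion free CR manifold with a rigid CR line bundle $L$ and a compact symmetry group $G$. Galasso and Hsiao obtained a full asymptotic expansion of the weighted $G$-invariant Fourier--Szeg\H{o} kernel of $L^k$, and deduced that quantization commutes with reduction for large $k$. We give short proofs of both theorems by working on the complex manifold $X\times\R$. For a suitable convex weight, the Fourier--Szeg\H{o} kernel is an integral of Bergman kernels. For a linear weight, the complexified action and Rad\'o's theorem show that restriction to the reduced space is an isomorphism. This second argument uses no asymptotics and works for every $k\geq1$.
\end{abstract}
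\tableofcontents

\section{Introduction}\label{s-intro}

Guillemin and Sternberg \cite{GS} proved that the invariant holomorphic sections of a positive line bundle on a compact K\"ahler manifold can be identified with the holomorphic sections on the reduced space. Sjamaar \cite{Sj} treated singular quotients. The symplectic version is due to Meinrenken \cite{Me}, with an analytic proof by Tian and Zhang \cite{TZ}, and the invariant Bergman kernel was studied by Ma and Zhang \cite{MZ}.

For CR functions, the corresponding theory was developed by Hsiao and Huang \cite{HH} and by Hsiao, Ma and Marinescu \cite{HMM}, who showed that the restriction map is Fredholm. Starting from that result, Hsiao, Huang, Ma and Marinescu \cite{HHMM} recently proved that it is an isomorphism when the reduction is embeddable and of dimension at least three. These works assume strong pseudoconvexity near the zero level. Galasso and Hsiao \cite{GH} replaced this assumption by the positivity of a CR line bundle. Their proof starts from the Fourier--Szeg\H{o} kernel expansion of \cite{HLM,HHL}, computes the invariant phase in adapted coordinates, and then compares $X$ with its reduction by composing Fourier integral operators. The purpose of this paper is to prove their theorems by a shorter route.

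We first describe the setting. Let $(X,T^{1,0}X)$ be a compact CR manifold of dimension $2n+1$, and let $J$ be the complex structure of $HX=\Re T^{1,0}X$. We take $X$ to be torsion free: we are given a real vector field $T$, transversal to $HX$, whose flow preserves $T^{1,0}X$. Let $\omega_0$ be the one form with kernel $HX$ and $\omega_0(T)=1$, and let $\Lv=-\frac1{2i}d\omega_0$ be the Levi form. Let $L$ be a rigid CR line bundle. This means that $T$ is lifted to $L$ and that $L$ has local CR frames $s$ with $Ts=0$, called rigid frames. Let $G$ be a compact Lie group of dimension $d$, not necessarily connected, with Lie algebra $\g$.

\begin{ass}[Group action]\label{a-1}
$G$ acts on $X$ by CR automorphisms and on $L$ by CR bundle automorphisms covering them. Both actions commute with the flow of $T$.
\end{ass}

Fix $G\times\R$-invariant Hermitian metrics $h^L$ on $L$ and $\langle\,\cdot\,|\,\cdot\,\rangle$ on $\C TX$. The latter is the extension of a Riemannian metric for which $|T|=1$ and $T^{1,0}X$, $T^{0,1}X$, $T$ are mutually orthogonal. Its volume form is $dV_X$. For a rigid frame write $|s|^2_{h^L}=e^{-2\Phi}$. The curvature of $L$ is $R^L=d(\db_b\Phi-\pr_b\Phi)$.

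\begin{ass}[Curvature]\label{a-2}
$R^L-2t\Lv$ is positive definite on $T^{1,0}X$ for all $t$ in a bounded open interval $I$.
\end{ass}

For $\xi\in\g$, let $\xi_X$ generate the action of $e^{\sigma\xi}$, $\sigma\in\R$, and put $\ug_x=\{\xi_X(x);\,\xi\in\g\}$. Define $\nu_\xi$ by $\frac{d}{d\sigma}\big|_{\sigma=0}e^{-\sigma\xi}s(e^{\sigma\xi}x)=\nu_\xi(x)s(x)$. The moment maps $X\to\g^*$ are
\[
\langle\gamma,\xi\rangle=4\Im\db_b\Phi(\xi_X)-2\Im\nu_\xi,\qquad
\langle\mu,\xi\rangle=\omega_0(\xi_X),\qquad
\hat\mu_t=\gamma-2t\mu .
\]
In \cite{GH} it is assumed that every point has a rigid frame with $\nu_\xi=0$ for all $\xi$. We do not need this.

\begin{ass}[Zero level]\label{a-3}
For every $t\in I$, zero is a regular value of $\hat\mu_t$, and $\hat\mu_t^{-1}(0)$ equals $Y:=\gamma^{-1}(0)\cap\mu^{-1}(0)$. The action of $G$ on $Y$ is free.
\end{ass}

Let $\Hb(X,L^k)$ be the space of $u\in L^2(X,L^k)$ with $\db_bu=0$ and $-iTu=\lambda u$. A superscript $G$ denotes invariant elements. Let $\Pi^G_k$ be the orthogonal projection onto the invariant $L^2$ CR sections. For a real function $\tau\in\Ci_c(I)$ put
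\[
P^G_{k,\tau^2}=\Pi^G_k\circ\tau^2(-iT/k).
\]
We write $P^G_{k,\tau^2,s}(x,y)$ for its kernel in the unitary frame $(e^\Phi s)^k$.

\begin{thm}[The invariant Fourier--Szeg\H{o} kernel]\label{t-1}
If $\chi\in\Ci(X)$ and $\supp\chi\cap Y=\emptyset$, then $\chi P^G_{k,\tau^2}=\Ok$ on $X$.

Let $s$ be a $G$-invariant rigid frame on a $G$-invariant open set $D$ which meets $Y$. Then
\begin{equation}\label{e-main}
P^G_{k,\tau^2,s}(x,y)=\int_Ie^{ikA(x,y,t)}a(x,y,t,k)\,dt+\Ok\quad\text{on }D\times D .
\end{equation}
Here $a\sim\sum_{j\geq0}a_j(x,y,t)k^{n+1-d/2-j}$ on $D\times D\times I$, and $a$ and all $a_j$ vanish for $t\notin\supp\tau$. The phase $A\in\Ci(D\times D\times I)$ satisfies, for some $c>0$,
\begin{gather}
d_xA=-d_yA=-2\Im\db_b\Phi+t\omega_0\quad\text{at }x=y\in Y,\label{e-dA}\\
\Im A\geq c\bigl(\dist(x,Y)^2+\dist(y,Y)^2+\dist(x,Gy)^2\bigr),\label{e-ImA}\\
A(x,y,t)=0\ \text{ if and only if }\ y\in Y\text{ and }x\in Gy.\label{e-zero}
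\end{gather}
\end{thm}

For $x\in Y$, let $V_{\rm eff}(x)$ be the Riemannian volume of the orbit $Gx$. Define an endomorphism $R_x(t)$ of $\ug_x$ by $\langle R_x(t)u|v\rangle=-i(R^L-2t\Lv)(Ju,v)$. Determinants are taken with respect to $\langle\,\cdot\,|\,\cdot\,\rangle$.

\begin{thm}[The leading term]\label{t-2}
For $x\in Y\cap D$ and $t\in I$,
\[
a_0(x,x,t)=2^{-n-1+d}\,\pi^{-n-1+d/2}\,
\frac{\det(R^L_x-2t\Lv_x)}{V_{\rm eff}(x)\sqrt{\det R_x(t)}}\;\tau^2(t).
\]
\end{thm}

\begin{thm}[The reduction]\label{t-3}
$X_G=Y/G$ is a torsion free CR manifold of dimension $2n-2d+1$, and $L_G=(L|_Y)/G$ is a rigid CR line bundle over it.
\end{thm}

\begin{thm}[Quantization commutes with reduction]\label{t-4}
For every $k\geq1$ and every real $\lambda$ with $\lambda/k\in I$, restriction to $Y$ is an isomorphism
\[
\Hb(X,L^k)^G\longrightarrow\Hb(X_G,L^k_G).
\]
In particular the dimensions agree, and both spaces are zero if $\lambda$ is missing from the spectrum of $-iT$ on $X$ or on $X_G$.
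\end{thm}

These are Theorems 1.1--1.4 of \cite{GH}, where the last one is an equality of dimensions for large $k$.

\begin{rem}\label{r-conv}
Two points in the printed statements of \cite{GH} have to be adjusted.

(i) The normalization there is $\omega_0(T)=-1$. By \eqref{e-dA}, however, $-iT/k$ acts on the integrand of \eqref{e-main} to leading order as $t\omega_0(T)$, so the cut-off $\tau^2(-iT/k)$ requires $\omega_0(T)=1$; see also Section~\ref{s-ex}. To keep the form $\omega_0$ of \cite{GH}, replace $T$ by $-T$.

(ii) The zero set of $A$ is given there as $x=y\in Y$. This must be read modulo $G$, as in \eqref{e-zero}, because the kernel takes the same value at $(gy,y)$ and at $(y,y)$. The phase constructed in \cite{GH} is itself a function of the orbits.
\end{rem}

The proofs rest on one observation. The cylinder $M=X\times\R_r$ is a complex manifold, and a CR section of frequency $\lambda$ becomes holomorphic after multiplication by $e^{\lambda r}$. If $h^L$ is multiplied by $e^{-2f(r)}$, then the curvature along $HX$ becomes $R^L-2t\Lv$ and the moment map becomes $\hat\mu_t$, with $t=f'(r)$. We make two choices of $f$.

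For a strictly convex $f$, the parameter $t$ is a coordinate on a complete K\"ahler manifold, and $P^G_{k,\tau^2}$ is an integral in $t$ of its invariant Bergman kernel (Proposition~\ref{p-transfer}). The Bergman phase is explicit, so one Taylor formula replaces the coordinate computations of \cite[Section 4]{GH}. For a linear $f$, we extend sections from $Y$ along the orbits of $G^\C$, and then by zero. This replaces all of \cite[Section 5]{GH}, and it is independent of Theorem~\ref{t-1}.

Several ingredients are borrowed. The complex structure on $X\times\R$ is the usual one on the cone of Sasakian geometry, and the potential $\Phi+f(r)$ is a form of Calabi's ansatz \cite{Ca}. Averaging over $G$ by stationary phase is also the method of \cite{HH,GH}. Extension along $G^\C$-orbits and the monotonicity of the norm along them come from \cite{GS}; see also \cite{Sj,HK}. Those papers finish with Riemann's extension theorem, for which the unstable set must be known to be thin. We use Rad\'o's theorem, which needs no information on that set.

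Apart from classical results, the only input is the ordinary Bergman kernel expansion, without a group (Theorem~\ref{t-B}). We use no result of \cite{GH} and no CR Szeg\H{o} kernel expansion.

\subsection{Examples}\label{s-ex}

Let $E$ be a positive line bundle on a compact complex manifold $N$, and let $L$ be its pull-back to $X$ in the two cases below.

If $X=N\times S^1$ and $G$ acts on $(N,E)$ only, then $\Lv=0$ and $\mu=0$. Theorem~\ref{t-4} with $\lambda=0$ is then the theorem of Guillemin and Sternberg.

If $X$ is the unit circle bundle of $E^*$ and $T$ generates the rotations, then $\Hb(X,L^k)=H^0(N,E^{k+\lambda})$ for $\lambda\in\mathbb Z$. With our sign, $R^L-2t\Lv=(1+t)R^E$, as it should be. The opposite sign would allow $I\subset(-\infty,-1)$, where there are no sections.

\section{Preliminaries}\label{s-prelim}

\subsection{Semi-classical notation}

A kernel is $\Ok$ if, in unitary frames, each of its derivatives is $O(k^{-N})$ on compact sets for every $N$. We write $a\sim\sum a_jk^{m-j}$, and call $a$ a classical symbol of order $m$, if the remainder after $N$ terms is $O(k^{m-N})$ in $\Ci$ on compact sets. By interpolation, a family which is $O(k^{-N})$ in the local sup norms for all $N$, and whose derivatives grow at most polynomially in $k$, is $\Ok$. The letters $c,C$ denote positive constants independent of $k$.

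\subsection{CR geometry and the cylinder}

On $M=X\times\R_r$, extend $J$ by $J\pr_r=T$, so that
\[
T^{0,1}M=T^{0,1}X\oplus\C(\pr_r+iT).
\]
This bundle is involutive because $T$ preserves $T^{0,1}X$. Hence $M$ is a complex manifold of dimension $n+1$. CR functions on $X$ annihilated by $T$ are holomorphic on $M$. So $L$ pulls back to a holomorphic line bundle, still denoted $L$, for which rigid frames are holomorphic. The group $G$ acts holomorphically on $M$ and $L$, fixing $r$. The formula for $T^{0,1}M$ shows that
\begin{equation}\label{e-iso}
u\mapsto e^{\lambda r}u\quad\text{identifies }\Hb(X,L^k)\text{ with }\{U\in H^0(M,L^k);\,-iTU=\lambda U\}.
\end{equation}
In particular, the elements of $\Hb(X,L^k)$ are smooth.

For a real function $f\in\Ci(\R)$, the metric $e^{-2f(r)}h^L$ has local weight $\phi=\Phi+f(r)$. Since $dr\circ J=-\omega_0$,
\begin{align}
\alpha&:=-d\phi\circ J=-2\Im\db_b\Phi+f'(r)\,\omega_0,\label{e-alpha}\\
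\Omega&:=d\alpha=2i\pr\db\phi=\Omega_{f'(r)}+f''(r)\,dr\wedge\omega_0,
\qquad\text{where }\ \Omega_t:=i(R^L-2t\Lv).\label{e-Omega}
\end{align}
The two form $\Omega_t$ is annihilated by $T$ and $\pr_r$. For $t\in I$, the form $\Omega_t(\cdot,J\cdot)$ is a metric on $HX$.

\subsection{The Bergman kernel of the cylinder}\label{s-Berg}

Choose an interval $I_0=(t_0-\varepsilon,t_0+\varepsilon)$ with $\supp\tau\subset I_0\Subset I$, and choose $f$ with
\[
f'(r)=t_0+\tfrac{2\varepsilon}{\pi}\arctan r .
\]
Let $t\mapsto r(t)$, $t\in I_0$, be the inverse of $f'$. By \eqref{e-Omega}, $\Omega$ is a K\"ahler form. It is complete, because $X$ is compact and $\sqrt{f''}$ is not integrable at either end of $\R$.

We form $L^2(M,L^k)$ with the metric $e^{-2f}h^L$ and the volume form $dV_X\,dr$ of the Hermitian metric $\langle\,\cdot\,|\,\cdot\,\rangle+dr^2$. Let $B_k$ be the orthogonal projection onto the holomorphic sections. We use the Bergman kernel expansion in the following form, due to Hsiao and Marinescu \cite{HM} and stated in this way in \cite[Theorem 3.2]{Hs}. For an elementary proof in the compact case see \cite{BBS}.

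\begin{thm}\label{t-B}
Let $L$ be a positive Hermitian holomorphic line bundle on a Hermitian manifold $M$ of dimension $n+1$. Suppose that for every open $W\Subset M$ there are $C$ and $N$ such that
\begin{equation}\label{e-gap}
\|u-B_ku\|\leq Ck^N\|\db u\|\qquad\text{for }u\in\Ci_c(W,L^k)\text{ and large }k .
\end{equation}
Then $B_k(p,q)=\Ok$ off the diagonal. Near the diagonal, in the unitary frame given by a holomorphic frame $s$ with weight $\phi$,
\[
B_{k,s}(p,q)=e^{ik\Psi(p,q)}b(p,q,k)+\Ok,\qquad b\sim\sum_{j\geq0}b_jk^{n+1-j},
\]
and $b_0(p,p)=(2\pi)^{-n-1}\det(2\pr\db\phi)$. In holomorphic coordinates centered at any point, $\Psi$ has the same Taylor series at $(0,0)$ as
\[
i\phi(z)+i\phi(w)-2i\sum_{\beta,\beta'}\frac{\pr^\beta\db^{\beta'}\phi(0)}{\beta!\,\beta'!}z^\beta\ol w^{\beta'} .
\]
\end{thm}

Let us verify \eqref{e-gap} for the cylinder. Take holomorphic coordinates in which $\pr_r-iT$ is the last coordinate field. The density of $dV_X\,dr$ does not depend on the last coordinate. So the curvature of the metric which this volume form defines on $K_M^{-1}$ is annihilated by $T$ and $\pr_r$. It is also independent of $r$, and $I_0\Subset I$, so it is at least $-C\Omega$. Hence $L^k\otimes K_M^{-1}$ has curvature at least $(k-C)\Omega$. The H\"ormander--Demailly estimate on the complete K\"ahler manifold $(M,\Omega)$ \cite{De} gives
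\[
\|u-B_ku\|^2\leq\frac1{k-C}\int_M|\db u|_\Omega^2\,dV_X\,dr,
\]
which implies \eqref{e-gap}.

Taking the center of the coordinates at $q$, we read off from the Taylor series that $\Psi(q,q)=0$ and that, for $p=z$ near $q=w$,
\begin{align}
\Im\Psi(p,q)&=\sum\phi_{j\bar l}\,(z_j-w_j)\ol{(z_l-w_l)}+O(|z-w|^3),\label{e-Psi1}\\
d_q\Psi(p,q)&=-\alpha(q)-2i\sum\phi_{j\bar l}\,(z_j-w_j)\,d\ol w_l+O(|z-w|^2).\label{e-Psi2}
\end{align}
In particular $d_p\Psi=\alpha$ on the diagonal. By \eqref{e-Omega},
\begin{equation}\label{e-b0}
b_0(p,p)=(2\pi)^{-n-1}f''(r)\det(R^L_x-2t\Lv_x)\qquad\text{at }p=(x,r),\ t=f'(r).
\end{equation}
By \eqref{e-Psi1}, changing $\Psi$ by a function flat along the diagonal changes $e^{ik\Psi}$ by $\Ok$. So a partition of unity gives a single $\Psi$ and a single $b$ near the diagonal of the whole domain of $s$.

\subsection{The weighted Fourier--Szeg\H{o} operator}

The flow of $T$ preserves a Riemannian metric on the unit circle bundle of $L$ over $X$, so its closure is a compact torus (compare \cite{HHL}). Thus every closed flow-invariant subspace of $L^2(X,L^k)$ or $L^2(M,L^k)$ has an orthonormal basis of eigensections of $-iT$. Let $(u_j)$ be an orthonormal basis of $\bigoplus_{\lambda/k\in I_0}\Hb(X,L^k)^G$ with $-iTu_j=kt_ju_j$. Then
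\begin{equation}\label{e-Psum}
P^G_{k,\tau^2}(x,y)=\sum_j\tau^2(t_j)\,u_j(x)\otimes u_j(y)^* .
\end{equation}
In a unitary frame we have
\begin{equation}\label{e-poly}
\sum_j|\pr^\beta u_j(x)|^2\leq C_\beta k^{2n+2+2|\beta|}.
\end{equation}
Indeed, a finite sum $u=\sum\eta_ju_j$ extends to the holomorphic section $U=\sum\eta_je^{kt_jr}u_j$, and $\|U(\cdot,r)\|\leq C\|u\|$ for $|r|\leq1/k$. Cauchy's estimates on balls of radius $c/k$ give $|\pr^\beta u(x)|\leq C_\beta k^{n+1+|\beta|}\|u\|$. Taking the supremum over $\|u\|=1$ gives \eqref{e-poly}.

Let $B_k^G$ be the projection onto the invariant holomorphic sections in $L^2(M,L^k)$, and put
\[
c_k(t)=\int_\R e^{2k(tr-f(r))}\,dr .
\]
This is finite exactly when $t\in I_0$. By \eqref{e-iso}, the sections $c_k(t_j)^{-1/2}e^{kt_jr}u_j$ form an orthonormal basis of the range of $B^G_k$. We identify the metrics $e^{-2f}h^L$ and $h^L$ by multiplication by $e^{-f}$. Then
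\begin{equation}\label{e-Bsum}
B^G_k\bigl((x,r),(y,r)\bigr)=\sum_j\frac{e^{2k(t_jr-f(r))}}{c_k(t_j)}\,u_j(x)\otimes u_j(y)^* .
\end{equation}
The coefficient of the $j$-th term is a probability density in $r$ which concentrates at $r(t_j)$. We can therefore recover \eqref{e-Psum} by integrating in $r$.

\begin{prop}\label{p-transfer}
There is a classical symbol $\rho(t,k)\sim\sum\rho_j(t)k^{-j}$, supported in $\supp\tau$, with $\rho_0=\tau^2$, such that on $X\times X$
\begin{equation}\label{e-transfer}
P^G_{k,\tau^2}(x,y)=\int_{I_0}B^G_k\bigl((x,r(t)),(y,r(t))\bigr)\,\rho(t,k)\,r'(t)\,dt+\Ok .
\end{equation}
\end{prop}

\begin{proof}
For $\rho\in\Ci_c(I_0)$ put
\[
E_k\rho(t)=\frac1{c_k(t)}\int_\R\rho(f'(r))\,e^{2k(tr-f(r))}\,dr .
\]
By \eqref{e-Psum}, \eqref{e-poly} and \eqref{e-Bsum}, it suffices to arrange that $\sup_{I_0}|E_k\rho(\cdot,k)-\tau^2|=\Ok$.

The exponent $tr-f(r)$ is strictly concave in $r$, with a non-degenerate maximum at $r(t)$. Laplace's method, applied to the numerator and the denominator, gives $E_k\rho\sim\sum k^{-j}D_j\rho$, where the $D_j$ are differential operators and $D_0=1$. The expansion is uniform for $t$ in compact subsets of $I_0$ and for $\rho$ in bounded subsets of $\Ci_c(I_0)$. Put $\rho_0=\tau^2$ and $\rho_j=-\sum_{l=1}^jD_l\rho_{j-l}$, and let $\rho(t,k)$ be an asymptotic sum supported in $\supp\tau$. This gives the required estimate on compact subsets of $I_0$.

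It remains to consider the ends of $I_0$. Fix $t'<t''<t'''$ in $I_0$, to the right of $\supp\tau$. For $t\geq t'''$, the exponent increases on $(-\infty,r(t''')]$ and has slope at least $t'''-t''$ on $[r(t'),r(t'')]$. Comparing the numerator with the part of $c_k(t)$ over $[r(t''),r(t''')]$ gives $E_k\rho(t)=O(e^{-ck})$, uniformly in $t\geq t'''$. The left end is treated in the same way.
\end{proof}

\section{CR manifolds with group action}\label{s-group}

For any $f$, put
\begin{equation}\label{e-m}
m_\xi:=\alpha(\xi_M)+\Im\nu_\xi=-\tfrac12\langle\hat\mu_{f'(r)},\xi\rangle .
\end{equation}
The function $\nu_\xi$ is holomorphic on $M$, and invariance of the metric gives $\Re\nu_\xi=-\xi_M\phi$. The Chern connection is $\nabla s=-(d\phi+i\alpha)s$. So $\nabla_{\xi_M}$ minus the Lie derivative along $\xi$ is multiplication by $-im_\xi$. This is Kostant's formula. It shows that $\hat\mu_t$ is independent of the frame, $G$-equivariant and $T$-invariant. The Lie derivative of $\alpha$ along $\xi_M$ is $(d\Re\nu_\xi)\circ J=-d\Im\nu_\xi$, so Cartan's formula gives
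\begin{equation}\label{e-dm}
dm_\xi=-\Omega(\xi_M,\cdot).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t-3}]
Fix $t\in I$, take $f(r)=tr$, and let $y\in Y$. By Assumption~\ref{a-3}, $\ug_y$ is a $d$-dimensional subspace of $H_yX\cap T_yY$. By \eqref{e-dm}, $T_yY$ is the sum of $\R T$ and the orthogonal complement of $J\ug_y$ in $H_yX$, for the metric $\Omega_t(\cdot,J\cdot)$. In particular $\ug_y\perp J\ug_y$. If $N_y$ is the orthogonal complement of $\ug_y\oplus J\ug_y$ in $H_yX$, then
\begin{equation}\label{e-split}
T_yY=\R T\oplus N_y\oplus\ug_y,\qquad T_yX=T_yY\oplus J\ug_y,\qquad JN_y=N_y .
\end{equation}
Hence $T^{1,0}Y:=T^{1,0}X\cap\C TY$ is the $(1,0)$ part of $\C N$ and has rank $n-d$. It is $G\times\R$-invariant, and it is involutive as an intersection of involutive bundles. By \eqref{e-split}, it projects to a CR structure on $X_G$, and $T$ projects to a transversal CR vector field.

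Again by \eqref{e-split}, the holomorphic fields $\xi_M-iJ\xi_M$ and $\pr_r-iT$ generate a locally free action of $\g^\C\oplus\C$ near $(y,0)$, which lifts to $L$. Spread a holomorphic frame from a complex transversal along the local orbits. The result is a rigid frame near $y$ with $\nu_\xi=0$ for all $\xi$. Such frames descend to local frames of $L_G$, whose transition functions are CR and annihilated by $T$.
\end{proof}

Since the action is free near $Y$, these frames extend to $G$-invariant ones. So every point of $Y$ lies in a set $D$ as in Theorem~\ref{t-1}. The construction also shows that $\Hb(X_G,L_G^k)$ is the space of smooth invariant sections $v$ of $L^k|_Y$ with
\begin{equation}\label{e-red}
-iTv=\lambda v,\qquad \ol Wv=0\quad\text{for all }W\in T^{1,0}Y .
\end{equation}

\section{Proofs of Theorem~\ref{t-1} and Theorem~\ref{t-2}}\label{s-kernel}

Let $f$ be as in Section~\ref{s-Berg}. Fix a compact interval $K\subset I_0$ containing $\supp\tau$ in its interior. For $t\in K$ write $p=(x,r(t))$ and $q=(y,r(t))$. By Proposition~\ref{p-transfer}, we have to study
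\begin{equation}\label{e-av}
B^G_k(p,q)=\int_GB_k(p,gq)\circ g\;dg,
\end{equation}
where $dg$ is the Haar probability measure. Put $\Sigma=\{(gy,y);\,g\in G,\ y\in Y\}$. Since the action on $Y$ is free, $\Sigma$ is a compact submanifold of $X\times X$, diffeomorphic to $G\times Y$.

\subsection{The kernel away from $\Sigma$}

\begin{lem}\label{l-off}
$B^G_k(p,q)=\Ok$ for $(x,y)\notin\Sigma$, uniformly in $t\in K$.
\end{lem}

\begin{proof}
We work near $(x_0,y_0)\notin\Sigma$. By a partition of unity, it suffices to treat the part of \eqref{e-av} where $g$ is near a fixed $g_0$. Replacing $y$ by $g_0y$, we may take $g_0=e$. If $x_0\neq y_0$, this part is $\Ok$ by Theorem~\ref{t-B}.

If $x_0=y_0$, then $x_0\notin Y$. In the unitary frame given by a rigid frame, $e^v$ acts for small $v\in\g$ by a factor $e^{i\theta(v,q)}$. Here $\theta$ is real and $d_v\theta(\xi)=-\Im\nu_\xi$ at $v=0$. So the integral has the phase $\Psi(p,e^vq)+\theta(v,q)$, whose imaginary part is non-negative. By \eqref{e-Psi2} and \eqref{e-m}, its $v$-differential at $v=0$, $x=y=x_0$ is $\frac12\hat\mu_t(x_0)\neq0$. Integration by parts in $v$ gives the claim.
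\end{proof}

Together with \eqref{e-transfer}, this proves the first assertion of Theorem~\ref{t-1}.

\subsection{The kernel near $\Sigma$}

We recall the complex stationary phase formula \cite[Theorem 2.3]{MS}, \cite[Theorem 7.7.12]{Ho}. Let $F(v,w)$ be smooth, with $v\in\R^d$ and $\Im F\geq0$. Suppose that at $(0,w_0)$ we have $F=0$, $d_vF=0$ and $F''_{vv}=iQ$, with $Q$ positive definite. Let $\widetilde F$ be an almost analytic extension in $v$, and let $v_c(w)\in\C^d$ be the solution near $0$ of $\pr\widetilde F/\pr v=0$. If $\beta$ is a classical symbol supported near $v=0$, then for $w$ near $w_0$
\begin{equation}\label{e-sp}
\int e^{ikF(v,w)}\beta(v,w,k)\,dv=e^{ik\widetilde F(v_c(w),w)}\,\hat\beta(w,k)+\Ok .
\end{equation}
Here $\hat\beta$ is a classical symbol whose order is that of $\beta$ minus $d/2$, and the leading terms satisfy $\hat\beta_0(w_0)=(2\pi)^{d/2}(\det Q)^{-1/2}\beta_0(0,w_0)$.

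\begin{proof}[Proof of Theorem~\ref{t-1}]
\emph{The expansion.} Extend $(gy,y)\mapsto g$ to a smooth map $g(x,y)$ from a neighborhood of $\Sigma$ to $G$. For $x,y\in D$ with $(x,y)$ near $\Sigma$, and for small $v\in\g$, put
\[
F(v,x,y,t)=\Psi\bigl(p,e^vg(x,y)q\bigr).
\]
Since the action on $Y$ is free, only elements near $g(x,y)$ contribute to \eqref{e-av}, up to $\Ok$. Since $s$ is invariant, we get
\begin{equation}\label{e-loc}
B^G_{k,s}(p,q)=\int_\g e^{ikF}\,b\bigl(p,e^vg(x,y)q,k\bigr)\,j(v)\,dv+\Ok,
\end{equation}
where $j(v)\,dv$ is the Haar measure, cut off near $v=0$.

For $(x,y)\in\Sigma$ we have $F=\Psi(p,e^vp)$, and $\alpha(\xi_M)=0$ along the orbit of $p$ by \eqref{e-m}. Let $\xi_j$ be the holomorphic components of $\xi_M(p)$. Then \eqref{e-Psi2} gives
\[
\frac{d}{d\sigma}F(\sigma\xi)=2i\sigma\sum\phi_{j\bar l}\,\xi_j\ol{\xi_l}+O(\sigma^2)
=\frac{i\sigma}2\,\Omega(\xi_M,J\xi_M)+O(\sigma^2).
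\]
As $\xi_X(x)\in H_xX$, it follows that at $v=0$
\begin{equation}\label{e-Q}
F=0,\qquad d_vF=0,\qquad F''_{vv}=iQ,\qquad Q(\xi,\xi)=\tfrac12\langle R_x(t)\xi_X|\xi_X\rangle .
\end{equation}
So \eqref{e-sp} applies. Fix one extension $\widetilde F$. Since $v_c$ is unique, $A:=\widetilde F(v_c)$ is defined for all $t\in K$ on a neighborhood of $\Sigma$ in $D\times D$. Patching the amplitudes by a partition of unity, we obtain there
\[
B^G_{k,s}(p,q)=e^{ikA}\hat b(x,y,t,k)+\Ok,
\]
with $\hat b$ classical of order $n+1-d/2$. By \eqref{e-transfer}, formula \eqref{e-main} holds near $\Sigma$ with $a=\rho\,r'\,\hat b$.

\emph{The phase.} On $\Sigma$ we have $v_c=0$, hence $A=0$ and $dA=dF|_{v=0}$. The derivatives of $g(x,y)$ do not contribute to $dF$, because $\alpha(\xi_M)=0$. So $d_xA=-d_yA=\alpha$ at $x=y\in Y$, which is \eqref{e-dA} by \eqref{e-alpha}.

Write $v_c=v_1+iv_2$ with $v_1,v_2$ real. Taylor's formula for $\widetilde F$ at $v_c$ gives, as $(x,y)$ approaches $\Sigma$,
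\[
F(v_1)=A-\tfrac i2Q(v_2,v_2)+o(|v_2|^2),\qquad d_vF(v_1)=Qv_2+o(|v_2|).
\]
Hence $\Im A\geq\Im F(v_1)+c|d_vF(v_1)|^2$. Put $y'=e^{v_1}g(x,y)y$. By \eqref{e-Psi1}, \eqref{e-Psi2} and \eqref{e-m},
\[
\Im F(v_1)\geq c\dist(x,y')^2,\qquad |d_vF(v_1)|\geq c|\hat\mu_t(y')|-C\dist(x,y').
\]
Since zero is a regular value, $|\hat\mu_t(y')|\geq c\dist(y',Y)=c\dist(y,Y)$. Therefore
\[
\Im A\geq c\bigl(\dist(x,y')^2+\dist(y,Y)^2\bigr),
\]
and \eqref{e-ImA} follows from the triangle inequality. The constants depend only on $\Omega$, $\hat\mu_t$ and the action, over the compact set $X\times K$. Only the size of the neighborhood of $\Sigma$ depends on the frame. Property \eqref{e-zero} follows from \eqref{e-ImA} and $A|_\Sigma=0$.

\emph{Extension to $D\times D\times I$.} Take a cut-off $0\leq\vartheta\leq1$ on $D\times D$, equal to $1$ near $\Sigma$ and supported where the above holds. Replace $A$ by $\vartheta A+i(1-\vartheta)$ and $a$ by $\vartheta a$. Properties \eqref{e-dA}--\eqref{e-zero} persist. Formula \eqref{e-main} now holds on $D\times D$, since off $\Sigma$ both sides are $\Ok$, by Lemma~\ref{l-off} and \eqref{e-ImA}.

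Finally, let $A^0$ be affine in $t$, with real part equal to $\Re A$ at the two ends of $K$, and with imaginary part independent of $t$ and equal to $\Im A$ at one end. The right side of \eqref{e-dA} is real and affine in $t$, so $A^0$ satisfies \eqref{e-dA}--\eqref{e-zero} for all $t$. A convex combination of $A$ and $A^0$, equal to $A$ on $\supp\tau$ and to $A^0$ outside $K$, is the required phase on $D\times D\times I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-2}]
Choose linear coordinates on $\g$ which are orthonormal for $\langle\xi_X(x)|\xi_X(x)\rangle$. The orbit map sends $dg$ to the Riemannian measure of $Gx$ divided by $V_{\rm eff}(x)$, so $j(0)=1/V_{\rm eff}(x)$. By \eqref{e-Q}, $\det Q=2^{-d}\det R_x(t)$. Hence
\[
a_0(x,x,t)=\tau^2(t)\,r'(t)\,b_0(p,p)\,\frac{(2\pi)^{d/2}\,2^{d/2}}{V_{\rm eff}(x)\sqrt{\det R_x(t)}} .
\]
Now insert \eqref{e-b0} and use $r'(t)f''(r(t))=1$.
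\end{proof}

\section{Proof of Theorem~\ref{t-4}}\label{s-QR}

Fix $k\geq1$ and $t=\lambda/k\in I$, and now take $f(r)=tr$. Write $|\cdot|_t$ for the norm given by $e^{-2tr}h^L$ and its powers. Then $|e^{\lambda r}u|_t=|u|$ for a section $u$ of $L^k$ over $X$. The form $\Omega=\Omega_t$ is semi-positive, and the common zero set of the functions $m_\xi$ is $Z=Y\times\R$.

\subsection{The complexified action}

Let $G^\C$ be the complexification of $G$. Recall that $(\xi,g)\mapsto e^{i\xi}g$ is a diffeomorphism from $\g\times G$ onto $G^\C$. Fix a norm on $\g$.

\begin{lem}\label{l-GC}
The action of $G$ on $L\to M$ extends to a holomorphic action of $G^\C$ which commutes with the translations in $r$. Every $G$-invariant holomorphic section is $G^\C$-invariant.
\end{lem}

\begin{proof}
The fields $\xi_L+J\eta_L$ on the total space of $L$, for $\xi,\eta\in\g$, give an infinitesimal holomorphic action of $\g^\C$. They are linear on the fibers and invariant under translation in $r$. As $X$ is compact, they are complete. By Palais' theorem \cite{Pa}, a finite-dimensional Lie algebra of complete vector fields integrates to an action of the simply connected group. Here that group is the universal cover of the identity component $G_0^\C$.

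Since $G^\C$ retracts onto $G$, the kernel of the covering lies in the connected subgroup with Lie algebra $\g$. This subgroup acts through $G$, so the kernel acts trivially. Each $g\in G$ transforms the fields by $\operatorname{Ad}_g$, so the actions of $G_0^\C$ and $G$ combine to an action of $G^\C$.

The graph of an invariant holomorphic section is a complex submanifold tangent to $\xi_L$. It is therefore tangent to $J\xi_L$, which gives the last assertion.
\end{proof}

For $p\in M$ and $0\neq\ell\in L_p$, put $\kappa(\sigma)=\log|e^{i\sigma\xi}\ell|_t$. In a rigid frame, $e^{i\sigma\xi}\ell=w(\sigma)s(e^{i\sigma\xi}p)$ with $w'/w=-i\nu_\xi$. So $\kappa'=\Im\nu_\xi-d\phi(J\xi_M)$, and \eqref{e-m} and \eqref{e-dm} give
\begin{equation}\label{e-kappa}
\kappa'(\sigma)=m_\xi(e^{i\sigma\xi}p),\qquad
\kappa''(\sigma)=-\Omega_t(\xi_M,J\xi_M)(e^{i\sigma\xi}p)\leq0 .
\end{equation}

\begin{lem}\label{l-decay}
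Let $p\in Z$, $\ell\in L_p$ and $\xi\in\g$. Then $e^{i\xi}p\in Z$ only if $\xi=0$, and
\begin{equation}\label{e-decay}
|e^{i\xi}\ell|_t\leq Ce^{-c|\xi|}\,|\ell|_t ,
\end{equation}
with $c,C$ independent of $p$, $\ell$ and $\xi$.
\end{lem}

\begin{proof}
Let $|\xi|=1$. Then $\kappa'(0)=0$. Also $\kappa''(0)<0$, because $\xi_M(p)$ is a non-zero vector of $HX$. By compactness of $Y$ and translation invariance, $\kappa''\leq-c$ on an interval $[0,\delta]$, with $c$ and $\delta$ independent of $p$ and $\xi$. Concavity gives $\kappa'(\sigma)\leq-c\min(\sigma,\delta)$ for $\sigma\geq0$. So $m_\xi(e^{i\sigma\xi}p)\neq0$ for $\sigma>0$, and integration gives \eqref{e-decay}.
\end{proof}

\subsection{Restriction and extension}

We use Rad\'o's theorem \cite[Section 15.1]{Ru}: a continuous function on an open subset of $\C^{n+1}$ which is holomorphic outside its zero set is holomorphic.

\begin{proof}[Proof of Theorem~\ref{t-4}]
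By \eqref{e-red}, restriction maps $\Hb(X,L^k)^G$ into $\Hb(X_G,L^k_G)$.

\emph{Injectivity.} Let $0\neq u\in\Hb(X,L^k)^G$. The section $U=e^{\lambda r}u$ is holomorphic and $G^\C$-invariant, and $|U|_t=|u|$ attains a positive maximum at some $p\in M$. By \eqref{e-kappa},
\[
0=\frac d{d\sigma}\Big|_{\sigma=0}\log|U(e^{i\sigma\xi}p)|_t=k\,m_\xi(p)\qquad\text{for all }\xi\in\g .
\]
So $p\in Z$, and $u|_Y\neq0$.

\emph{Surjectivity.} Let $v$ be an invariant section of $L^k|_Y$ satisfying \eqref{e-red}, and put $V=e^{\lambda r}v$ on $Z$. The map $G^\C\times Z\to M$, $(h,p)\mapsto hp$, is a submersion: this holds at $h=e$ by \eqref{e-split}, and everywhere by equivariance. Its image $M^s$ is therefore open. By Lemma~\ref{l-decay}, if $p$ and $hp$ both lie in $Z$, then $h\in G$. Hence
\[
U(hp):=hV(p),\qquad h\in G^\C,\ p\in Z,
\]
defines a smooth $G^\C$-invariant section on $M^s$.

At a point of $Z$, by \eqref{e-split}, $T^{0,1}M$ is spanned by $\ol{T^{1,0}Y}$, by $\pr_r+iT$, and by the vectors $\xi_M+iJ\xi_M$. The first two are tangent to $Z$ and annihilate $U$ by \eqref{e-red}. The last annihilate $U$ by $G^\C$-invariance. So $\db U=0$ at the points of $Z$. Since $G^\C$ acts holomorphically and preserves $U$, it follows that $\db U=0$ on $M^s$.

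Extend $U$ by zero to $M$. Suppose that $e^{i\xi_j}p_j$, with $p_j\in Z$, converges to a point $p\notin M^s$. Then $|\xi_j|\to\infty$. Otherwise a subsequence of $\xi_j$ would converge to some $\xi$, and $e^{-i\xi}p=\lim p_j$ would lie in the closed set $Z$. By \eqref{e-decay},
\[
|U(e^{i\xi_j}p_j)|_t\leq C^ke^{-ck|\xi_j|}\sup_Y|v|\longrightarrow0 .
\]
Thus $U$ is continuous on $M$ and holomorphic outside its zero set. By Rad\'o's theorem it is holomorphic on $M$.

Translation in $r$ commutes with $G^\C$, so $U=e^{\lambda r}u$ with $u=U|_{r=0}$. Since $U$ is holomorphic, $\db_bu=0$ and $-iTu=\lambda u$. Therefore $u\in\Hb(X,L^k)^G$ and $u|_Y=v$.
\end{proof}

\end{document}
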